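\documentclass[reqno,oneside,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[unicode]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\hff}{\hat{\mathfrak{f}}}
\newcommand{\hcV}{\widehat{\mathcal{V}}}
\newcommand{\hcW}{\widehat{\mathcal{W}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ncjump}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\WDMR}{\mathsf{WDMR}}
\newcommand{\SolKV}{\mathsf{SolKV}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\wdmr}{\mathfrak{wdmr}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\bch}{\mathrm{bch}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Div}{\mathsf{div}}
\DeclareMathOperator{\Tr}{Tr}

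\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A direct proof of the KV relation for MZVs]{A direct proof of the Kashiwara--Vergne relation for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kawamura and Maesaka showed that the Kashiwara--Vergne equations are equivalent to the regularized double shuffle relations in which one factor of the harmonic product has depth one. We give a direct proof, for every coupling constant and over every commutative $\bbQ$-algebra. Both sides are compared with one equation for the operator replacing a subword $e_0e_1$ by $e_0+e_1$. The proof uses no flexion theory, associators or torsor structures.
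\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Motivation}
A theorem of Kawamura and Maesaka \cite{km} says exactly which relations among multiple zeta values the Kashiwara--Vergne equations encode. Its statement involves only one power series in two non-commuting variables. Its proof passes through Ecalle's flexion theory and several deep theorems on associators. The aim of this paper is to prove the theorem by a short computation with that power series. Only standard facts on free Lie algebras are assumed.

\subsection{Non-commutative power series}
We mostly keep the notation of \cite{km}. Fix a commutative $\bbQ$-algebra $R$ and an arbitrary element $\mu\in R$. Let $\hcV\coloneqq R\ncjump{e_0,e_1}$, with the coproduct $\Delta$ for which $e_0,e_1$ are primitive. Let $\hff\subset\hcV$ be the Lie algebra of Lie series, $\fG$ its part of degree $\ge2$, and $\cG\coloneqq\exp(\fG)$. Thus $\varphi\in\cG$ means that $\varphi\equiv1$ modulo degree $\ge2$ and that its coefficients $\langle\varphi\mid w\rangle$ satisfy the shuffle product formula. All linear maps are continuous for the degree filtration. We put
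\[\omega\coloneqq e_0+e_1,\qquad e_\infty\coloneqq-\omega.\]
The series $\bch_\mu(a,b)\coloneqq\mu^{-1}\log(e^{\mu a}e^{\mu b})$ has coefficients in $\bbQ[\mu]$, so it is defined for our $\mu$.

\subsection{Weak double shuffle set}
The subalgebra $\hcW\coloneqq R\oplus\hcV e_1$ is topologically free on the elements $y_k\coloneqq-e_0^{k-1}e_1$ ($k\ge1$). The harmonic product of a word with one letter is
\begin{equation}\label{eq:harmonic}
\begin{split}
y_k\ast y_{k_1}\cdots y_{k_r}
&=\sum_{i=0}^{r}y_{k_1}\cdots y_{k_i}\,y_k\,y_{k_{i+1}}\cdots y_{k_r}\\
&\quad+\sum_{i=1}^{r}y_{k_1}\cdots y_{k_i+k}\cdots y_{k_r}.
\end{split}
\end{equation}
For $\varphi=1+\varphi_0e_0+\varphi_1e_1\in\cG$, the harmonic regularization \cite{racinet,ikz} is
\[\varphi^{\ast}\coloneqq\exp\Bigl(-\sum_{k\ge2}\frac{\langle\varphi\mid y_k\rangle}{k}e_1^k\Bigr)(1+\varphi_1e_1)\in\hcW.\]

\begin{definition}[\cite{km}]
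The set $\WDMR_\mu$ consists of all $\varphi\in\cG$ such that
\begin{equation}\label{eq:E}\tag{E}
\langle\varphi\mid e_0e_1\rangle=\mu^2/24
\end{equation}
and, for all $k\ge1$ and all words $w$ in $y_1,y_2,\ldots$,
\begin{equation}\label{eq:W}\tag{W}
\langle\varphi^\ast\mid y_k\ast w\rangle=\langle\varphi^\ast\mid y_k\rangle\langle\varphi^\ast\mid w\rangle.
\end{equation}
The linearization $\wdmr_0$ consists of all $g\in\fG$ such that $1+\eta g$ lies in $\WDMR_0$ over $R[\eta]/(\eta^2)$.
\end{definition}

Imposing the harmonic product formula for all pairs of words gives Racinet's set $\DMR_\mu\subseteq\WDMR_\mu$.

\subsection{Kashiwara--Vergne set}
We recall the formulation of Alekseev--Torossian \cite[\S\S3, 5]{at}, in the generators
\[x\coloneqq e_\infty,\qquad y\coloneqq e_0,\qquad\text{so that }x+y=-e_1.\]
Let $|\cdot|\colon\hcV\to\tr_2$ be the projection onto the completed span of cyclic words. Write $f=f_xx+f_yy$ for $f\in\hff$. A derivation $\xi$ of $\hff$ is \emph{tangential} if $\xi(x)=[f,x]$ and $\xi(y)=[g,y]$ with $f,g\in\hff$. We make $f,g$ unique by requiring that $f$ has no term in $Rx$ and $g$ has no term in $Ry$. An automorphism is \emph{tangential} if it conjugates each of $x,y$ by an element of $\exp(\hff)$, or equivalently if it is the exponential of a tangential derivation. The divergence and the Jacobian are
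\[\Div(\xi)\coloneqq|f_xx+g_yy|,\qquad j(e^\xi)\coloneqq\frac{e^\xi-1}{\xi}\bigl(\Div(\xi)\bigr).\]

\begin{definition}
For $\varphi\in\cG$, let $F_\varphi$ be the automorphism of $\hff$ given by
\[y\mapsto\varphi y\varphi^{-1},\qquad\bch_\mu(x,y)\mapsto x+y.\]
The set $\SolKV_\mu$ consists of all $\varphi\in\cG$ such that
\begin{align}
F_\varphi(x)&=\psi x\psi^{-1}&&\text{for some }\psi\in\exp(\hff),\label{eq:KV1}\tag{KV1}\\
j(F_\varphi)&=|a(x+y)-a(x)-a(y)|&&\text{for some }a\in R\jump{t}.\label{eq:KV2}\tag{KV2}
\end{align}
The space $\krv_2$ consists of all $g\in\fG$ for which the derivation $\nu(g)\colon y\mapsto[g,y]$, $x+y\mapsto0$ is tangential, with divergence of the form $|a(x+y)-a(x)-a(y)|$.
\end{definition}

\begin{remark}
In \cite{km} the map $\varphi\mapsto F_\varphi$ is called $\mathrm{N}^\mu$. Our choice of $(x,y)$ makes $\mathrm{N}^0(\varphi)$ the automorphism $e_0\mapsto\varphi e_0\varphi^{-1}$, $e_1\mapsto e_1$ that appears in the statement of their theorem. Using $\bch_\mu(y,x)$ in place of $\bch_\mu(x,y)$ amounts to changing the sign of $\mu$. This does not change $\WDMR_\mu$, so both conventions are covered.
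\end{remark}

\subsection{Earlier results and the main theorem}
The inclusion $\dmr_0\subseteq\krv_2$ is due to Schneps \cite{schneps}, Enriquez--Furusho \cite{ef} and Kawamura (see \cite{km}). Ren \cite{ren} derived the underlying special derivation property from the two antipodes. The following theorem sharpens that inclusion to an equality.

\begin{theorem}[{\cite{km}}; $=$ Theorem \ref{thm:main}]\label{thm:intro}
We have $\WDMR_\mu=\SolKV_\mu$ for every $\mu\in R$, and $\wdmr_0=\krv_2$.
\end{theorem}

The proof in \cite{km} translates the two Lie algebras into moulds and compares them through Ecalle's transport $\mathsf{adari}(\mathsf{pal})$. It then passes to groups and torsors. The two torsors are matched by an associator, which belongs to both by \cite{furusho} and \cite{at}. The proof below treats a given $\varphi$ and $\mu$ directly.

\begin{remark}
Two earlier results are close to Theorem \ref{thm:intro}, both for Lie algebras and under symmetry assumptions. Kuno \cite{kuno} described the symmetric part of $\krv_2$ by emergent associator equations. Howarth--Ren \cite{hr} related the skew-symmetric solutions of the \emph{reduced coaction equation} to depth one conditions on the pentagon defect, and to $\krv_2$.
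\end{remark}

\subsection{Key steps and organization}
Define a linear operator $N$ on $\hcV$ by
\[N(w)\coloneqq\sum_{w=w'e_0e_1w''}w'\,\omega\,w''\]
for words $w$, where the sum runs over the occurrences of $e_0e_1$. For $\varphi\in\cG$, consider the condition
\begin{equation}\label{eq:N}\tag{N}
N(\varphi)\in\varphi\,R\jump{e_0}+R\jump{e_1}\,\varphi.
\end{equation}
Theorem \ref{thm:intro} follows from three statements. Part \ref{part:one} proves the first two.

\begin{theorem}[see Theorem \ref{thm:A}]
The conditions \eqref{eq:W} and \eqref{eq:N} are equivalent.
\end{theorem}

\begin{theorem}[$=$ Theorem \ref{thm:B}]
The conditions \eqref{eq:N} and \eqref{eq:E} together imply \eqref{eq:KV1}, and \eqref{eq:KV1} implies \eqref{eq:E}.
\end{theorem}

Part \ref{part:two} proves the third. Its main point is that $N(\varphi)\varphi^{-1}$ is, up to explicit terms, a derivative of the Jacobian (Proposition \ref{prop:key}).

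\begin{theorem}[$=$ Theorem \ref{thm:C}]
Under \eqref{eq:KV1}, the conditions \eqref{eq:KV2} and \eqref{eq:N} are equivalent.
\end{theorem}

Remarks \ref{rem:coaction}, \ref{rem:reduction} and \ref{rem:akkn} say what each step owes to earlier work.

\part{Weak double shuffle relations and the first equation}\label{part:one}
\section{Harmonic products of depth one}
\subsection{Notation}
Every $a\in\hcV$ decomposes as
\[a=\langle a\mid1\rangle+a_0e_0+a_1e_1=\langle a\mid1\rangle+e_0a^0+e_1a^1.\]
These Fox derivatives satisfy $(ab)_i=ab_i+a_i\langle b\mid1\rangle$ and $(ab)^i=a^ib+\langle a\mid1\rangle b^i$. Let $S$ be the antipode, the anti-automorphism with $S(e_i)=-e_i$. Let $\partial$ be the derivation with $\partial(e_0)=0$ and $\partial(e_1)=1$.

From now on we fix $\varphi\in\cG$. Then
\begin{equation}\label{eq:basic}
S(\varphi)=\varphi^{-1},\qquad(\varphi^{-1})_1=-\varphi^{-1}\varphi_1,\qquad(\varphi^{-1})^1=-\varphi^1\varphi^{-1}.
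\end{equation}
As $\log\varphi$ is a sum of Lie brackets, $\varphi$ becomes $1$ when $e_0,e_1$ commute. For the same reason it is unchanged when a central variable is added to $e_0$ or $e_1$. In particular $\partial(\varphi)=0$. We put
\[P\coloneqq1+\varphi_1e_1,\qquad\gamma(t)\coloneqq\sum_{k\ge2}\langle\varphi\mid y_k\rangle t^{k-1}.\]

\subsection{A differential equation}
Let $D_t$ be the $R\jump{t}$-linear derivation of $\hcW\jump{t}$ with $D_t(y_n)=t^{n-1}+\sum_{k=1}^{n-1}t^{k-1}y_{n-k}$. Equivalently, for a power series $f$,
\begin{equation}\label{eq:Dt}
D_t\bigl(f(e_0)e_1\bigr)=\frac{f(e_0)-f(t)}{e_0-t}\,e_1-f(t).
\end{equation}

\begin{lemma}\label{lem:ode}
The condition \eqref{eq:W} is equivalent to $D_t(P)=(\gamma(t)-\gamma(e_1))P$.
\end{lemma}
\begin{proof}
By \eqref{eq:harmonic}, we have $\langle D_t(a)\mid w\rangle=\sum_{k\ge1}t^{k-1}\langle a\mid y_k\ast w\rangle$ for $a\in\hcW$. Since $\langle\varphi^\ast\mid y_k\rangle=\langle\varphi\mid y_k\rangle$, which is zero for $k=1$, the condition \eqref{eq:W} reads $D_t(\varphi^\ast)=\gamma(t)\varphi^\ast$. Now $P=G(e_1)\varphi^\ast$ for an invertible series $G$ with $G'=\gamma G$. As $D_t(e_1)=-1$, we get $D_t(P)=-\gamma(e_1)P+G(e_1)D_t(\varphi^\ast)$, and the claim follows.
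\end{proof}

\begin{lemma}\label{lem:translate}
For every $\beta\in R\jump{t}$, the following are equivalent:
\begin{enumerate}
\item $D_t(P)=(\beta(t)-\beta(e_1))P$.
\item $N(\varphi)=\varphi\beta(-e_0)-\beta(e_1)\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the $R\jump{t}$-algebra automorphism of $\hcV\jump{t}$ with $e_0\mapsto e_0+t$ and $e_1\mapsto e_1$. It restricts to an automorphism of $\hcW\jump{t}$. Define $\rho\colon\hcV\jump{t}\to\hcV$ by $\rho(at^n)\coloneqq a(-e_0)^n$ for $a\in\hcV$. Every word is uniquely a product of blocks $e_0^ke_1$ followed by one block $e_0^n$. Hence $\rho T\colon\hcW\jump{t}\to\hcV$ is bijective. We show that it carries (1) to (2).

The map $\rho$ kills $\hcV\jump{t}(e_0+t)$, and $\varphi=T(\varphi)=T(P)+T(\varphi_0)(e_0+t)$. Therefore $\rho T(P)=\varphi$, and $\rho T$ sends the right-hand side of (1) to that of (2).

Let $D$ be the $R\jump{t}$-linear derivation of $\hcW\jump{t}$ with $D(e_1)=-1$ and $D(e_0^ke_1)=e_0^{k-1}e_1$ for $k\ge1$. By \eqref{eq:Dt}, we have $TD_t=DT$. No occurrence of $e_0e_1$ meets two blocks, so $N-\partial$ obeys the Leibniz rule for the factorization into blocks. It agrees with $D$ on each $e_0^ke_1$ and kills $e_0^n$. Thus $\rho D=(N-\partial)\rho$ on $\hcW\jump{t}$, and
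\[\rho TD_t(P)=(N-\partial)(\varphi)=N(\varphi).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:A}
Each of \eqref{eq:W} and \eqref{eq:N} is equivalent to
\begin{equation}\label{eq:Ngamma}
N(\varphi)=\varphi\gamma(-e_0)-\gamma(e_1)\varphi.
\end{equation}
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:ode} and \ref{lem:translate}, \eqref{eq:W} is equivalent to \eqref{eq:Ngamma}, which implies \eqref{eq:N}. Conversely, suppose $N(\varphi)=\varphi\beta(-e_0)-\alpha(e_1)\varphi$. We may assume $\beta(0)=0$. The substitution $(e_0,e_1)=(-t,t)$ kills $\omega$, hence $N(\varphi)$, and gives $\alpha=\beta$. So Lemma \ref{lem:translate} (1) holds. Its coefficient of the empty word is $\gamma(t)=\beta(t)$.
\end{proof}

\begin{remark}\label{rem:coaction}
The reduced coaction $m$ is defined like $N$, with the replacements $e_ie_i\mapsto e_i$. On $\cG$ and $\fG$ one has $N(a)=-m(a)-a_0-a^1$. So the linearization of \eqref{eq:Ngamma} is the reduced coaction equation studied in \cite{hr}. For holonomies of the KZ equation, $m$ was computed by Alekseev--Naef--Ren \cite{anr}. Recovering $\varphi$ from $P$ by a translation is a standard device of regularization, also used in \cite{km}.
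\end{remark}

\section{The inertia-preserving condition}
\subsection{The scaled BCH series}
Put
\[X\coloneqq\varphi e_0\varphi^{-1},\qquad\Omega\coloneqq\bch_\mu(X,e_1).\]
The definition of $F_\varphi$ gives $\bch_\mu(F_\varphi(x),X)=-e_1$, that is, $F_\varphi(x)=-\Omega$. Hence
\begin{equation}\label{eq:F}
F_\varphi(e_0)=X,\qquad F_\varphi(\omega)=\Omega,
\end{equation}
and \eqref{eq:KV1} says that $\Omega=\psi\omega\psi^{-1}$ with $\psi\in\exp(\hff)$. This is the inertia-preserving condition of \cite{ef}. We use two series in $1+t\,\bbQ[\mu]\jump{t}$:
\[\ep(t)\coloneqq\frac{e^{\mu t}-1}{\mu t},\qquad C_\mu(t)\coloneqq\frac{\mu t}{2}\coth\frac{\mu t}{2}.\]
Note that $e^{-\mu t}\ep(t)=\ep(-t)$.

\begin{lemma}\label{lem:bch}
Let $a,b$ have no constant term, let $c=\bch_\mu(a,b)$, and let $\delta$ be a derivation. Then:
\begin{enumerate}
\item $\ep(c)c=\ep(a)a+e^{\mu a}\ep(b)b$.
\item $c\,\ep(-c)=\ep(-b)\bigl(b\,C_\mu(a)+C_\mu(b)\,a\bigr)\ep(-a)$.
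\item $\ep(\ad_c)(\delta c)=\ep(\ad_a)(\delta a)+e^{\mu\,\ad_a}\ep(\ad_b)(\delta b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat $a,b,\delta a,\delta b$ as free variables over the polynomial ring $\bbQ[\mu]$, where we may multiply by $\mu$. Then (1) is $e^{\mu c}=e^{\mu a}e^{\mu b}$. With $A=e^{-\mu a}$ and $A'=e^{-\mu b}$, the identity (2) becomes
\[1-A'A=\tfrac12\bigl((1-A')(1+A)+(1+A')(1-A)\bigr).\]
For (3), apply $\delta$ to $e^{\mu c}=e^{\mu a}e^{\mu b}$ and use $\delta(e^{\mu z})e^{-\mu z}=\mu\,\ep(\ad_z)(\delta z)$.
\end{proof}

\subsection{The reduction relation}
Put $B(t)\coloneqq\gamma(-t)-\gamma(t)$ and $C(t)\coloneqq1+tB(t)$.

\begin{lemma}\label{lem:factor}
If \eqref{eq:Ngamma} holds, then
\begin{equation}\label{eq:factor}
(1+e_1\varphi_1)\,\omega\,(1+\varphi^0e_0)=e_1\varphi\,C(e_0)+C(e_1)\,\varphi e_0.
\end{equation}
\end{lemma}
\begin{proof}
Define $\overline N$ like $N$, with $e_1e_0$ in place of $e_0e_1$. By inspection of words,
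\[\overline NS=-SN,\qquad\overline N(ab)=\overline N(a)b+a\overline N(b)+a_1\omega b^0.\]
Expanding $0=\varphi\,\overline N(\varphi^{-1}\varphi)$ with \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:Nbar1}
\overline N(\varphi)=\varphi\,S(N(\varphi))\,\varphi+\varphi_1\omega\varphi^0.
\end{equation}
For a word $z_1\cdots z_n$, let $r_i$ be the word with $z_i$ deleted, with the sign $+$ if $z_i=e_0$ and $-$ if $z_i=e_1$. The pair $z_iz_{i+1}$ contributes $r_i-r_{i+1}$ to $N-\overline N$. These terms add up to $r_1-r_n$, so
\begin{equation}\label{eq:Nbar2}
N(\varphi)-\overline N(\varphi)=\varphi^0-\varphi^1-\varphi_0+\varphi_1.
\end{equation}
By \eqref{eq:Ngamma}, we have $N(\varphi)-\varphi S(N(\varphi))\varphi=\varphi B(e_0)+B(e_1)\varphi$. Thus \eqref{eq:Nbar1} and \eqref{eq:Nbar2} give
\begin{equation}\label{eq:reduction}
\varphi_1+\varphi^0+\varphi_1\omega\varphi^0=\varphi_0+\varphi^1+\varphi B(e_0)+B(e_1)\varphi.
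\end{equation}
The left-hand side of \eqref{eq:factor} equals
\[e_1(1+\varphi_1e_1)+(1+e_0\varphi^0)e_0+e_1(\varphi_1+\varphi^0+\varphi_1\omega\varphi^0)e_0.\]
By \eqref{eq:reduction}, this is $e_1\varphi+\varphi e_0+e_1\bigl(\varphi B(e_0)+B(e_1)\varphi\bigr)e_0$, as required.
\end{proof}

\subsection{Euler's formula}
As in the classical evaluation of $\zeta(2k)$, we identify $C$ by the differential equation of the cotangent.

\begin{lemma}\label{lem:euler}
If \eqref{eq:Ngamma} and \eqref{eq:E} hold, then $C=C_\mu$.
\end{lemma}
\begin{proof}
Let $\pi\colon\hcV\jump{t}\to R\jump{t,s}$ be the substitution $(e_0,e_1)=(t,s)$. Put $p(t,s)\coloneqq\pi(P)$ and $\nabla\coloneqq\frac{\partial}{\partial t}-\frac{\partial}{\partial s}$. By \eqref{eq:Dt}, we have $\pi D_t=\nabla\pi$ on $\hcW$. So Lemma \ref{lem:translate} gives $\nabla p=(\gamma(t)-\gamma(s))p$. By \eqref{eq:basic},
\[S(P)=1+e_1(\varphi^{-1})^1=(1+e_0\varphi^0)\varphi^{-1},\]
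whence $\pi(1+\varphi^0e_0)=p(-t,-s)$. Applying $\pi$ to \eqref{eq:factor}, we find
\[h\coloneqq sC(t)+tC(s)=(t+s)\,p(t,s)\,p(-t,-s).\]
It follows that $\nabla h=(B(s)-B(t))h$. By \eqref{eq:E}, we have $B(s)=\mu^2s/12+O(s^3)$. Comparing the coefficients of $s^1$ gives
\[C'(t)-\frac{\mu^2t}{6}=\frac{\mu^2t}{12}-B(t)C(t),\quad\text{so}\quad tC'+C(C-1)=\frac{\mu^2t^2}{4}.\]
For $C=1+\sum_{n\ge1}c_nt^n$, this equation expresses $(n+1)c_n$ by $c_1,\ldots,c_{n-1}$. The series $C_\mu$ satisfies the same equation, so $C=C_\mu$.
\end{proof}

\subsection{Proof of the first equation}
\begin{lemma}\label{lem:conj}
Let $h\in\hff$ be of the form $U\omega V$, where $U,V\in\hcV$ have constant term $1$. Then $h=\psi\omega\psi^{-1}$ for some $\psi\in\exp(\hff)$.
\end{lemma}
\begin{proof}
Use $\omega,e_1$ as generators, and grade $\hcV$ by the number of letters $e_1$. The grading derivation $d$ is given by $d(\omega)=0$ and $d(e_1)=e_1$. Put $\lambda(a)\coloneqq a_1-a_0$, so that $\lambda(\omega)=0$ and $\lambda(e_1)=1$. Write $a\cdot f$ for the action of $\hcV$ on $\hff$ extending the adjoint action. Then
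\[d(f)=\lambda(f)\cdot e_1\qquad(f\in\hff).\]
Indeed, this holds for the generators, and it passes to brackets because $\lambda([f,g])=f\lambda(g)-g\lambda(f)$.

We have $\lambda(h)=U\omega\lambda(V)=hV^{-1}\lambda(V)$. Hence $d(h)=[h,\ell]$ with $\ell\coloneqq(V^{-1}\lambda(V))\cdot e_1\in\hff$. Every term of $\ell$ contains $e_1$. So the equation $d(\psi)=-\ell\psi$ has a unique solution whose part of degree $0$ in $e_1$ is $1$. This solution is group-like, since $\Delta(\psi)$ and $\psi\otimes\psi$ solve the same equation with $\Delta(\ell)$ in place of $\ell$. Finally,
\[d(\psi^{-1}h\psi)=\psi^{-1}(\ell h+[h,\ell]-h\ell)\psi=0.\]
Thus $\psi^{-1}h\psi$ is a Lie series in $\omega$ alone. Its linear term is $\omega$, so it equals $\omega$.
\end{proof}

\begin{theorem}\label{thm:B}
The conditions \eqref{eq:N} and \eqref{eq:E} together imply \eqref{eq:KV1}, and \eqref{eq:KV1} implies \eqref{eq:E}.
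\end{theorem}
\begin{proof}
Assume \eqref{eq:N} and \eqref{eq:E}. By Theorem \ref{thm:A} and Lemmas \ref{lem:factor} and \ref{lem:euler}, the identity \eqref{eq:factor} holds with $C=C_\mu$. Its right-hand side is $(e_1C_\mu(X)+C_\mu(e_1)X)\varphi$. So Lemma \ref{lem:bch} (2) gives
\[\Omega=\ep(-e_1)(1+e_1\varphi_1)\;\omega\;(1+\varphi^0e_0)\varphi^{-1}\ep(-X)\ep(-\Omega)^{-1}.\]
Now Lemma \ref{lem:conj} yields \eqref{eq:KV1}.

Next assume \eqref{eq:KV1}, so that $|\Omega^2|=|\omega^2|$. Put $c\coloneqq\langle\varphi\mid e_0e_1\rangle$ and $\kappa\coloneqq[e_0,e_1]$. Modulo degree $\ge4$,
\[\Omega\equiv\omega+\frac\mu2\kappa+\frac{\mu^2}{12}[e_0-e_1,\kappa]-c[e_0,\kappa].\]
Since $|\omega[e_1,\kappa]|=-|\omega[e_0,\kappa]|=|\kappa^2|$, the degree $4$ part of $|\Omega^2|$ is $(2c-\mu^2/12)|\kappa^2|$. It must vanish, and $|\kappa^2|=2|e_0e_1e_0e_1|-2|e_0^2e_1^2|$. Hence $c=\mu^2/24$.
\end{proof}

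\begin{remark}\label{rem:reduction}
Equation \eqref{eq:reduction} is the form given in \cite{km} to Bouillot's reduction of multitangent functions \cite{bouillot}. The route from it to \eqref{eq:KV1}, through \eqref{eq:factor}, Lemma \ref{lem:bch} (2) and the statement of Lemma \ref{lem:conj}, is also due to Kawamura and Maesaka. Our proof of Lemma \ref{lem:conj} is different. In \cite{km}, the validity of \eqref{eq:reduction} on $\WDMR_\mu$ is a corollary of the main theorem, whereas here it comes directly from the antipode. For a related use of antipodes, see \cite{ren}.
\end{remark}

\part{The Jacobian and the second equation}\label{part:two}
\section{The Jacobian as a determinant}
In this section we assume \eqref{eq:KV1}. We use the familiar description of $j$ as the logarithmic determinant of a matrix of Fox derivatives \cite{fox}.

For a $2\times2$ matrix $J$ over $\hcV$ whose constant term is the identity, put $L(J)\coloneqq|\Tr\log J|$. The map $|\Tr(\cdot)|$ kills commutators, so the BCH formula gives $L(JJ')=L(J)+L(J')$. For an automorphism or a derivation $G$ of $\hff$, define the matrix $J_G$ by
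\[\begin{pmatrix}G(x)\\G(y)\end{pmatrix}=J_G\begin{pmatrix}x\\y\end{pmatrix}.\]
Automorphisms satisfy the chain rule $J_{GG'}=G(J_{G'})J_G$. A linear change of the generators conjugates $J_G$ by a constant matrix, and so does not affect $L(J_G)$.

\begin{lemma}\label{lem:det}
For a tangential derivation $\xi\colon x\mapsto[f,x]$, $y\mapsto[g,y]$, we have $j(e^\xi)=|f+g|-L(J_{e^\xi})$. Here $|f+g|$ is a linear combination of $|x|$ and $|y|$.
\end{lemma}
\begin{proof}
The last assertion holds because $|\cdot|$ kills Lie brackets. It implies $\xi(|f+g|)=0$. Put $l(r)\coloneqq L(J_{e^{r\xi}})$, which is a polynomial in $r$ in each degree. The chain rule gives $l(r+r')=l(r)+e^{r\xi}(l(r'))$, hence $l'(r)=e^{r\xi}(l'(0))$. Moreover,
\[l'(0)=|\Tr J_\xi|=|f-xf_x+g-yg_y|=|f+g|-\Div(\xi).\]
Integrating from $r=0$ to $r=1$ proves the formula.
\end{proof}

Let $\cZ\subset\tr_2$ be the submodule of all $|a(e_0)+b(e_1)+c(\omega)|$ with $a,b,c\in R\jump{t}$. Since $\Omega\equiv\omega$ modulo degree $\ge2$, both $\Omega_0$ and $\Omega_1$ have constant term $1$. We have
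\begin{equation}\label{eq:Omega}
\Omega=\Omega_0\,\omega+(\Omega_1-\Omega_0)e_1.
\end{equation}

\begin{proposition}\label{prop:kv2}
The condition \eqref{eq:KV2} is equivalent to $|\log\Omega_0|\in\cZ$.
\end{proposition}
\begin{proof}
By the definitions of $\Div$ and $j$, the element $j(F_\varphi)$ vanishes when $x=0$ and when $y=0$. Suppose that it equals $|a(x+y)+b(x)+c(y)|$. We may drop the constant terms of $a,b,c$, and then the two substitutions give $b=c=-a$. So \eqref{eq:KV2} is equivalent to $j(F_\varphi)\in\cZ$. By Lemma \ref{lem:det}, this means $L(J_{F_\varphi})\in\cZ$.

We compute in the generators $(e_1,\omega)$, which $F_\varphi$ sends to $(\Omega-X,\Omega)$ by \eqref{eq:F}. By Lemma \ref{lem:bch} (1) and \eqref{eq:Omega}, the matrix of $F_\varphi$ is
\[\begin{pmatrix}\ep(-X)^{-1}\ep(e_1)&1-\ep(X)^{-1}\ep(\Omega)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\Omega_1-\Omega_0&\Omega_0\end{pmatrix}.\]
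Both factors are triangular, and $X$ is conjugate to $e_0$. Hence
\[L(J_{F_\varphi})=|\log\Omega_0|+|\log\ep(e_1)|-|\log\ep(-e_0)|,\]
and the last two terms lie in $\cZ$.
\end{proof}

\section{The derivative of the Jacobian}
\subsection{Words with a marked letter}
Let $\tau$ be a new letter, and let $\cM$ be the part of $R\ncjump{e_0,e_1,\tau}$ of degree one in $\tau$. It is a $\hcV$-bimodule. For $m\in\cM$, define $m_0\in\cM$ so that $m_0e_0$ is the sum of the terms of $m$ ending in $e_0$. Let $|\cM|$ be the corresponding space of cyclic words. The map $a\mapsto|a\tau|$ is a bijection $\hcV\to|\cM|$.

\begin{lemma}\label{lem:solve}
Suppose that $m\in\cM$ satisfies $[e_1,m]\equiv\tau-\varphi^{-1}\tau\varphi$ modulo $[e_0,\cM]$. Then $|m|=0$ and $|\omega m_0|=|N(\varphi)\varphi^{-1}\tau|$.
\end{lemma}
\begin{proof}
First, $[e_0,m']+[e_1,m'']=0$ in $\cM$ forces $m'=m''=0$. To see this, we may assume that $m',m''$ are homogeneous of the same degree and not both zero. Among their words, take those with the most letters to the left of $\tau$. Their contributions to $e_0m'+e_1m''$ cannot cancel.

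For a word $z_1\cdots z_n$ and $q\in\cM$, we have the telescoping sum
\[[z_1\cdots z_n,q]=\sum_{i=1}^n[z_i,\;z_{i+1}\cdots z_n\,q\,z_1\cdots z_{i-1}].\]
Apply it to $\tau-\varphi^{-1}\tau\varphi=[\varphi,\varphi^{-1}\tau]$. By the uniqueness just shown,
\[m=\sum_{w',w''}\langle\varphi\mid w'e_1w''\rangle\,w''\varphi^{-1}\tau w',\]
where $w',w''$ run over all words in $e_0,e_1$. Hence $|m|=|\partial(\varphi)\varphi^{-1}\tau|=0$. Also
\[m_0=\sum_{w',w''}\langle\varphi\mid w'e_0e_1w''\rangle\,w''\varphi^{-1}\tau w',\]
which gives $|\omega m_0|=|N(\varphi)\varphi^{-1}\tau|$.
\end{proof}

\subsection{The key identity}
The elements $e_1,\Omega$ are free topological generators of $\hcV$. So there is a unique derivation $\delta\colon\hcV\to\cM$ with
\[\delta(e_1)=\ep(\ad_{e_1})^{-1}(\tau),\qquad\delta(\Omega)=0.\]
Lemma \ref{lem:bch} (3) gives $\delta(X)=-\ep(-\ad_X)^{-1}(\tau)$. As $\ep(t)^{-1}=1-\mu t/2+\cdots$, we can write
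\begin{equation}\label{eq:delta}
\delta(e_1)=\tau-[e_1,v],\qquad\delta(X)\in-\tau+[X,\cM],
\end{equation}
where $v\in\cM$ involves only $e_1$ and $\tau$, and $|v|=\frac\mu2|\tau|$. The derivation induces a map $\delta\colon\tr_2\to|\cM|$. It satisfies $\delta|f(a)|=|f'(a)\delta(a)|$ for $f\in R\jump{t}$ and $a$ without constant term.

\begin{proposition}\label{prop:key}
If \eqref{eq:KV1} holds, then
\[\delta|\log\Omega_0|=-\Bigl|\Bigl(\frac\mu2+N(\varphi)\varphi^{-1}\Bigr)\tau\Bigr|.\]
\end{proposition}
\begin{proof}
Put $u\coloneqq\psi^{-1}\delta(\psi)$. From $\omega=\psi^{-1}\Omega\psi$ and $e_0=\varphi^{-1}X\varphi$, we get
\begin{align*}
\delta(\omega)&=[\omega,u],\\
\delta(e_0)&=\varphi^{-1}\delta(X)\varphi+[e_0,\varphi^{-1}\delta(\varphi)]\in-\varphi^{-1}\tau\varphi+[e_0,\cM].
\end{align*}
So the equality $\delta(\omega)=\delta(e_0)+\delta(e_1)$ gives
\[[e_1,u+v]\equiv\tau-\varphi^{-1}\tau\varphi\pmod{[e_0,\cM]}.\]
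Apply Lemma \ref{lem:solve} to $m=u+v$. Since $v_0=0$, we obtain
\[|u|=-\frac\mu2|\tau|,\qquad|\omega u_0|=|N(\varphi)\varphi^{-1}\tau|.\]
Now apply $\delta$ to \eqref{eq:Omega} and keep the terms ending in $e_0$. The second summand contributes nothing, because $\delta(e_1)$ does not involve $e_0$. What remains is
\[0=\delta(\Omega_0)+\Omega_0(\omega u_0-u).\]
Therefore $\delta|\log\Omega_0|=|\Omega_0^{-1}\delta(\Omega_0)|=|u|-|\omega u_0|$, which is the claim.
\end{proof}

\begin{theorem}\label{thm:C}
Under \eqref{eq:KV1}, the conditions \eqref{eq:KV2} and \eqref{eq:N} are equivalent.
\end{theorem}
\begin{proof}
After the substitution $\tau=e_1$, the map $\delta$ multiplies each cyclic word in the generators $e_1,\Omega$ by its number of letters $e_1$. So the kernel of $\delta$ on $\tr_2$ is $|R\jump{\Omega}|$. By \eqref{eq:KV1}, this is $|R\jump{\omega}|\subset\cZ$. Hence, by Proposition \ref{prop:kv2}, the condition \eqref{eq:KV2} is equivalent to $\delta|\log\Omega_0|\in\delta(\cZ)$.

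Since $|a(e_0)|=|a(X)|$, the formulas \eqref{eq:delta} give
\[\delta|a(e_0)+b(e_1)+c(\omega)|=|(b'(e_1)-a'(X))\tau|.\]
By Proposition \ref{prop:key}, the condition \eqref{eq:KV2} therefore says that $N(\varphi)\varphi^{-1}$ lies in $R\jump{X}+R\jump{e_1}$. Multiplying on the right by $\varphi$, we get \eqref{eq:N}.
\end{proof}

\begin{remark}\label{rem:akkn}
Alekseev, Kawazumi, Kuno and Naef \cite{akkn18,akkn20} showed that, given the first Kashiwara--Vergne equation, the Jacobian measures the failure to preserve the Turaev cobracket. This principle, which also underlies \cite{kuno}, suggested Proposition \ref{prop:key}. One may view the proposition as an explicit version of it for the single path from $0$ to $1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:intro}}
\begin{theorem}[$=$ Theorem \ref{thm:intro}]\label{thm:main}
Over any commutative $\bbQ$-algebra $R$, the following hold.
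\begin{enumerate}
\item $\WDMR_\mu=\SolKV_\mu$ for every $\mu\in R$.
\item $\wdmr_0=\krv_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi\in\cG$. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} give, in this order,
\begin{align*}
\text{\eqref{eq:E} and \eqref{eq:W}}&\iff\text{\eqref{eq:E} and \eqref{eq:N}}\\
&\iff\text{\eqref{eq:KV1} and \eqref{eq:N}}\\
&\iff\text{\eqref{eq:KV1} and \eqref{eq:KV2}}.
\end{align*}
This proves (1). For (2), let $g\in\fG$, and apply (1) over $R[\eta]/(\eta^2)$ with $\mu=0$ and $\varphi=1+\eta g$. Then $F_\varphi=\exp(\eta\,\nu(g))$. It is tangential exactly when $\nu(g)$ is, and in that case $j(F_\varphi)=\eta\,\Div(\nu(g))$. So $\varphi\in\SolKV_0$ if and only if $g\in\krv_2$.
\end{proof}

\begin{corollary}[cf.~\cite{schneps,ef,km}]
We have $\DMR_\mu\subseteq\SolKV_\mu$ for every $\mu\in R$, and $\dmr_0\subseteq\krv_2$.
\end{corollary}

\end{document}
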